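\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fke}{\mathfrak{e}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
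\numberwithin{equation}{section}

\begin{document}

\title[Multiplicity one via standard modules]{A Short Proof of the Multiplicity One Property for Non-Archimedean Type-II Theta Lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu proved that, for a type-II dual pair over a $p$-adic division algebra, a non-zero small theta lift appears exactly once among the composition factors of the big theta lift. We deduce this theorem, in all ranks, from the corresponding property of Langlands quotients. The main point is that the big theta lift to a group of smaller rank is a quotient of a standard module. The argument does not use Howe duality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix a non-Archimedean local field $F$ of characteristic zero and a central division $F$-algebra $\D$ of dimension $d^2$. Put $G_n=\GL_n(\D)$, and write $\nu=\nu_n$ for its character $|\Nrd|_F^d$. A prime marks the second member of a dual pair. The Weil representation $\omega_{n,m}$ of $G_n\times G_m'$ acts on the Bruhat--Schwartz space $\CS(M_{n,m}(\D))$ by
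\begin{equation}\label{weil eq}
(\omega_{n,m}(g,h)\Phi)(x)=\nu(g)^{-m/2}\,\nu(h)^{n/2}\,\Phi(g^{-1}xh).
\end{equation}
For an irreducible representation $\pi$ of $G_n$, the largest $\pi$-isotypic quotient of $\omega_{n,m}$ is $\pi\boxtimes\Theta_{n,m}(\pi)$, where
\[
\Theta_{n,m}(\pi)=(\omega_{n,m}\otimes\pi^\vee)_{G_n}
\]
is the \textbf{big theta} of $\pi$. M\'inguez proved the following in~\cite[Theorem 1]{Ming08}.

\begin{theorem}[Howe duality]\label{howe thm}
If $\Theta_{n,m}(\pi)\neq0$, then its maximal semisimple quotient is irreducible.
\end{theorem}

This quotient is the \textbf{small theta} $\theta_{n,m}(\pi)$. Howe duality leaves open whether it can occur again further down in a composition series. Wu recently showed that it cannot~\cite[Theorem 1.2]{Wu26}.

\begin{theorem}[Multiplicity one]\label{main thm}
For all positive integers $n,m$ and every irreducible representation $\pi$ of $G_n$ with $\theta_{n,m}(\pi)\neq0$, one has
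\[
[\Theta_{n,m}(\pi):\theta_{n,m}(\pi)]=1.
\]
\end{theorem}

Wu's proof is an induction built on a dichotomy of M\'inguez. One branch rests on two socle irreducibility theorems: that of Lapid--M\'inguez~\cite{LM16} for $m\geq n$, and that of Chan~\cite{Ch24}, transported by cohomological duality, for $m<n$. The other branch uses highest cuspidal derivatives, the preservation of cuspidal reducedness by big theta, and M\'inguez's computation of the derivatives of small theta.

This article gives a proof that needs none of these results. It reduces the theorem to the fact that a Langlands quotient occurs once in its standard module. For a finite multiset $\fkm$ of essentially square-integrable representations, let $S(\fkm)$ be the standard module and $LQ(\fkm)$ its Langlands quotient. Let $\fkm_{\geq s}$ and $\fkm_{<s}$ consist of the members of $\fkm$ of exponent $\geq s$ and $<s$ respectively (see subsection~\ref{langlands sec}). The trivial representation $\one_k$ of $G_k$ is $LQ(\fke_k)$, where
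\[
\fke_k=\Bigl\{\nu_1^{\frac{k-1}{2}},\nu_1^{\frac{k-3}{2}},\dots,\nu_1^{\frac{1-k}{2}}\Bigr\},\qquad \fke_0=\emptyset.
\]

\begin{theorem}\label{cover thm}
Let $\pi$ be an irreducible representation of $G_n$. Write $\pi^\vee=LQ(\fkm)$ and $s=\frac{m-n+1}{2}$.
\begin{enumerate}
\item If $m\geq n$, then $\Theta_{n,m}(\pi)$ is a quotient of $S(\fkm_{\geq s})\times\one_{m-n}\times S(\fkm_{<s})$.
\item If $m\leq n$ and $\Theta_{n,m}(\pi)\neq0$, then $\fke_{n-m}\subset\fkm$, and $\Theta_{n,m}(\pi)$ is a quotient of the standard module $S(\fkm-\fke_{n-m})$.
\end{enumerate}
\end{theorem}

Theorems~\ref{howe thm} and~\ref{main thm} both follow in a few lines. To prove Theorem~\ref{cover thm}, we replace $\pi^\vee$ by $S(\fkm)$ and cut this product at the exponent $s$. By Kudla's filtration and Casselman's criterion, the factors of small exponent pass through the lift unchanged. The factors of large exponent only see the open stratum in the Fourier dual model, and their lift vanishes if $m<n$. In that case a non-zero lift must absorb one factor $\nu_1^s$. This lowers $n-m$ by one, and we conclude by induction.

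The closest earlier work is due to Droschl~\cite{Dr26}, who computes higher theta lifts of ladder representations to groups of equal or larger rank. His Lemma~4.2 determines the equal rank lift of a costandard module, and the case $m=n$ of the theorems above is an immediate consequence. Our proof of part~(1) follows the same two steps as that lemma, and we claim no novelty for it. The first step, which removes a square-integrable factor, also appears in~\cite[Corollary 3.5]{CLLTZ25}. The idea of combining Kudla's filtration with Casselman's criterion comes from the type-I theory~\cite{Mu08,GS12}, and Xue~\cite{Xue23} applied it to tempered representations in type~II. The contribution here is the descent to $m<n$ in part~(2), together with the resulting proof of Theorem~\ref{main thm} in all ranks.

\section{Preliminary}
\subsection{Notations}
Representations are smooth and complex. We allow the trivial group $G_0$, so that~\eqref{weil eq} defines the trivial character when $nm=0$. Let $P_{a,b}\subset G_{a+b}$ be the block upper triangular subgroup with Levi factor $G_a\times G_b$, and similarly for more blocks. The symbols $\ind$ and $\times$ stand for normalized parabolic induction, and $r_P$ or $r_{a,b}$ for the normalized Jacquet functor. These functors are exact and preserve finite length. The modulus character of $P_{a,b}$ is $\Delta_{P_{a,b}}=\nu^b\boxtimes\nu^{-a}$.

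Let $\rho_j$ be the representation of $G_j\times G_j'$ on $\CS(G_j)$ given by $(g,h)\Phi(x)=\Phi(g^{-1}xh)$. Up to isomorphism, it is unchanged by a twist by $\nu^{-c}\boxtimes\nu^{c}$ (multiply $\Phi$ by $\nu^c$) and by exchanging the two groups (invert $x$).

We use three standard isomorphisms. The first is Frobenius reciprocity for coinvariants: if $P\subset G$ is parabolic with Levi factor $L$, then
\begin{equation}\label{frobenius eq}
(\ind_P^G(A)\otimes B)_G\simeq(A\otimes r_P(B))_L.
\end{equation}
The second is given by $\Phi\otimes v\mapsto\int_{G_j}\Phi(x)\,x^{-1}v\,dx$:
\begin{equation}\label{regular eq}
(\rho_j\otimes B)_{G_j}\simeq B\quad\text{as representations of }G_j'.
\end{equation}
Both are natural, so they respect the action of any commuting group. The third is the Fourier transform for the pairing $\Trd(xy)$ between $M_{n,m}(\D)$ and $M_{m,n}(\D)$:
\begin{equation}\label{fourier eq}
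\omega_{n,m}(g,h)\simeq\omega_{m,n}(h,g).
\end{equation}

\subsection{Langlands classification and Casselman's criterion}\label{langlands sec}
The \textbf{exponent} of an irreducible representation $\sigma$ of $G_t$, $t\geq1$, is the real number $e(\sigma)$ for which $\nu^{-e(\sigma)}\sigma$ has unitary central character. The letters $\fkm,\fkn$ denote finite multisets of irreducible essentially square-integrable representations. Twists and contragredients of multisets are taken member by member. For $\fkm=\{\delta_1,\dots,\delta_r\}$, numbered so that $e(\delta_1)\geq\dots\geq e(\delta_r)$, put
\[
S(\fkm)=\delta_1\times\dots\times\delta_r,\qquad S(\emptyset)=\one_0.
\]
We use the Langlands classification in the following form; see~\cite[XI.2]{BW00} and~\cite{Ta90}.
\begin{itemize}
\item[(L1)] The isomorphism class of $S(\fkm)$ does not depend on the choice of such a numbering. The product of the $\delta_i$ in an arbitrary order has the same composition factors as $S(\fkm)$, with multiplicities.
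\item[(L2)] $S(\fkm)$ has a unique irreducible quotient $LQ(\fkm)$, and $[S(\fkm):LQ(\fkm)]=1$.
\item[(L3)] Every irreducible representation is $LQ(\fkm)$ for a unique $\fkm$, and $LQ(\fkm)^\vee\simeq LQ(\fkm^\vee)$.
\end{itemize}
We also use Casselman's criterion~\cite[Proposition III.1.1]{Wa03}: if $\delta$ is irreducible and essentially square-integrable, $a,b>0$, and $\alpha\boxtimes\beta$ is an irreducible subquotient of $r_{a,b}(\delta)$, then
\begin{equation}\label{casselman eq}
e(\alpha)>e(\delta)>e(\beta).
\end{equation}

\subsection{Jacquet module of a power of a character}
Recall the geometric lemma~\cite[2.12 and Theorem 5.2]{BZ77}. Let $P,Q\subset G$ be standard parabolic subgroups with Levi factors $L_P,L_Q$. Filtering by support in $Q\backslash G/P$ gives a filtration of $r_P\circ\ind_Q^G$. The piece attached to $QwP$, with $w$ of minimal length, is the Jacquet functor to $L_Q\cap wL_Pw^{-1}$, followed by conjugation by $w^{-1}$ and induction to $L_P$.

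The next lemma is the group version of a known fact about Jordan blocks in Kato modules of affine Hecke algebras (cf.~\cite[\S4.3]{Kl05}). We prove it by reduction to $G_2$.

\begin{lemma}\label{jordan lem}
Let $\chi=\nu_1^s$ with $s$ real, and let $N\geq1$. The largest quotient of $r_{N-1,1}(\chi^{\times N})$ on which the last factor $G_1$ acts by $\chi$ is $\chi^{\times(N-1)}\boxtimes\chi$.
\end{lemma}

\begin{proof}
After a twist, $\chi=\one_1$. Write $\tau_N=\one_1^{\times N}$, and let $\varpi$ be a uniformizer of $F$. On a representation of $G_a\times G_1$, let $y$ denote the operator $(1,\varpi)-\mathrm{id}$.

Consider first $J=r_{1,1}(\tau_2)$, an extension of the trivial character by itself. The representation $\tau_2$ is unitary, hence irreducible by (L2). Therefore $\Hom_{G_1\times G_1}(J,\BC)=\End_{G_2}(\tau_2)$ is a line, and $J$ is given by a non-zero smooth homomorphism $\lambda:G_1\times G_1\to(\BC,+)$. Since $\lambda$ kills compact subgroups, it is determined by $\lambda(\varpi,1)$ and $\lambda(1,\varpi)$. These two numbers sum to zero, because the center of $G_2$ acts trivially. So $\lambda(1,\varpi)\neq0$, and $y$ has rank one on $J$.

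Now let $E=r_{N-1,1}(\tau_N)$. The minimal parabolic subgroup has $N$ orbits $C_1,\dots,C_N$ on the projective space $G_N/P_{N-1,1}$, which we number by decreasing dimension. The geometric lemma gives a filtration
\[
0=E_0\subset E_1\subset\dots\subset E_N=E,\qquad E_a/E_{a-1}\simeq\tau_{N-1}\boxtimes\one_1,
\]
where $E_a$ comes from the functions supported over $C_1\cup\dots\cup C_a$. For $1\leq a<N$, the union $C_a\cup C_{a+1}$ is a single orbit of the parabolic subgroup with one $2\times2$ block, placed in positions $a,a+1$. Applying the geometric lemma to $\tau_N=\tau_{a-1}\times\tau_2\times\tau_{N-a-1}$ thus gives
\[
E_{a+1}/E_{a-1}\simeq\tau_{a-1}\times J\times\tau_{N-a-1}.
\]
Here the induction uses the first $G_1$ acting on $J$, and the last factor of $G_{N-1}\times G_1$ acts through the second. Hence the image of $y$ on $E_{a+1}/E_{a-1}$ is isomorphic to $\tau_{N-1}$. It lies in $E_a/E_{a-1}$, since $y$ kills $E_{a+1}/E_a$. Comparing lengths, we get $E_a=yE_{a+1}+E_{a-1}$ for $1\leq a<N$. It follows that $E_{N-1}\subset yE$, so $E_{G_1}=E/E_{N-1}\simeq\tau_{N-1}$.
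\end{proof}

\section{Kudla's filtration and rank filtration}
\subsection{Kudla's filtration}
The following is a form of the filtration of Kudla~\cite{Ku86} and M\'inguez~\cite[\S3]{Ming08}. We include the proof because the exact characters matter.

\begin{proposition}\label{kudla prop}
Let $p,t,m\geq0$, $n=p+t$ and $l=m-n$. The representation $r_{p,t}(\omega_{n,m})$ of $G_p\times G_t\times G_m'$ has a filtration with graded pieces
\[
K_j=\ind_{G_p\times P_{j,i}\times P'_{m-j,j}}^{G_p\times G_t\times G_m'}\bigl(\omega_{p,m-j}\otimes\rho_j\otimes\xi_j\bigr),\qquad 0\leq j\leq\min\{t,m\},
\]
where $i=t-j$. The character $\xi_j$ is $\nu^{-i/2}$ on $G_p$, $\nu^{i/2}$ on $G'_{m-j}$, $\nu^{-(l+i)/2}$ on $G_i$, and trivial on $G_j\times G_j'$.
\end{proposition}

\begin{proof}
For $x\in M_{n,m}(\D)$, let $\bar x$ be the matrix formed by its last $t$ rows. The strata $X_j=\{x:\operatorname{rank}\bar x=j\}$ are stable under $P_{p,t}\times G_m'$, and they filter $\CS(M_{n,m}(\D))$ with graded pieces $\CS(X_j)$. The map $x\mapsto(\operatorname{im}\bar x,\ker\bar x)$ fibers $X_j$ equivariantly over a product of two Grassmannians. The base point has stabilizer $Q=P_{p,j,i}\times P'_{m-j,j}$ and fiber
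\[
Y=\left\{\begin{pmatrix}v&z\\0&u\\0&0\end{pmatrix}:\ v\in M_{p,m-j}(\D),\ z\in M_{p,j}(\D),\ u\in G_j\right\}.
\]
So $\CS(X_j)$ is the unnormalized induction of $\CS(Y)$ from $Q$ to $P_{p,t}\times G_m'$.

The unipotent radical $U$ of $P_{p,t}$ is normal in $P_{p,t}\times G_m'$ and lies in $Q$, so taking $U$-coinvariants commutes with this induction. The group $U$ acts on $Y$ by the translations $z\mapsto z+bu$ with $b\in M_{p,j}(\D)$. Integration over $z$ therefore identifies $\CS(Y)_U$ with $\CS(M_{p,m-j}(\D))\otimes\CS(G_j)$. The whole unipotent radical of $Q$ fixes $v,u$ and translates $z$, so it acts trivially on this space.

The Levi factor of $Q$ acts through its natural action on $(v,u)$, twisted by a character. After normalizing the Jacquet functor and the induction, this character is the product of the three listed below, where an entry $c$ stands for $\nu^{c/2}$.
\[
\begin{array}{c|ccccc}
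 &G_p&G_j&G_i&G'_{m-j}&G'_j\\ \hline
\text{twist in \eqref{weil eq}}&-m&-m&-m&n&n\\
\text{Jacobian of }dz&2j&0&0&0&-2p\\
\Delta_Q^{-1/2}&-t&p-i&p+j&-j&m-j\\ \hline
\text{total}&-(m-j)-i&p-i-m&-(l+i)&p+i&m+i-p
\end{array}
\]
The totals on $G_j$ and $G_j'$ are opposite, so they are absorbed by $\rho_j$. The terms $-(m-j)$ on $G_p$ and $p$ on $G'_{m-j}$ form the twist in $\omega_{p,m-j}$. What remains is $\xi_j$.
\end{proof}

\subsection{Rank filtration in the Fourier dual model}
Apply Proposition~\ref{kudla prop} to $\omega_{m,n}$ with $p=0$, and use~\eqref{fourier eq}. This gives the following.

\begin{corollary}\label{rank cor}
The representation $\omega_{n,m}$ has a filtration with graded pieces
\[
W_j=\ind_{P_{n-j,j}\times P'_{j,m-j}}^{G_n\times G_m'}(\rho_j\otimes\eta_j),\qquad 0\leq j\leq\min\{n,m\},
\]
where $\eta_j$ is $\nu^{(m-j)/2}$ on $G_{n-j}$, $\nu^{-(n-j)/2}$ on $G'_{m-j}$, and trivial on $G_j\times G_j'$.
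\end{corollary}

\section{Big theta for standard modules}
\begin{definition}
For $l\in\BZ$ and a representation $V$ of $G_n$, put
\[
T_l(V)=(\omega_{n,n+l}\otimes V)_{G_n},
\]
a representation of $G'_{n+l}$. If $n+l<0$, put $T_l(V)=0$.
\end{definition}

The functor $T_l$ is right exact, and $\Theta_{n,m}(\pi)=T_{m-n}(\pi^\vee)$. Throughout this section,
\[
s=\frac{l+1}{2}\qquad\text{and}\qquad\chi=\nu_1^s.
\]
We use the filtrations only through the following observation. If a right exact functor $\mathcal F$ kills all graded pieces of a finite filtration of $W$ except possibly one piece $W'$, then $\mathcal F(W)$ is a quotient of $\mathcal F(W')$.

\subsection{Factors of small exponent}
\begin{lemma}\label{small lem}
Let $V$ be a representation of $G_p$, $p\geq0$.
\begin{enumerate}
\item If $\delta$ is irreducible and essentially square-integrable, $e(\delta)\leq s$ and $\delta\not\simeq\chi$, then
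\[
T_l(V)\times\delta\onto T_l(V\times\delta).
\]
\item If $T_l(V)=0$ and $N\geq1$, then
\[
\bigl(\nu^{1/2}\,T_{l+1}(\nu^{-1/2}V)\bigr)\times\chi^{\times(N-1)}\onto T_l(V\times\chi^{\times N}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be $\delta$ or $\chi^{\times N}$, a representation of $G_t$ say. Put $n=p+t$ and $m=n+l$; we may assume $m\geq0$. By~\eqref{frobenius eq},
\[
T_l(V\times\tau)\simeq\bigl(r_{p,t}(\omega_{n,m})\otimes(V\boxtimes\tau)\bigr)_{G_p\times G_t}.
\]
Coinvariants for the first group commute with parabolic induction for the second. Hence, by~\eqref{frobenius eq} and~\eqref{regular eq}, the piece $K_{t-i}$ of Proposition~\ref{kudla prop} contributes
\begin{equation}\label{piece eq}
\bigl(K_{t-i}\otimes(V\boxtimes\tau)\bigr)_{G_p\times G_t}\simeq\bigl(\nu^{i/2}\,T_{l+i}(\nu^{-i/2}V)\bigr)\times R_i(\tau),
\end{equation}
where $R_i(\tau)=\bigl(r_{t-i,i}(\tau)\otimes\nu_i^{-(l+i)/2}\bigr)_{G_i}$. We may let $i$ run over $0,\dots,t$, because the right side is zero when $t-i>m$. We have $R_0(\tau)=\tau$. If $i\geq1$ and $R_i(\tau)\neq0$, then $r_{t-i,i}(\tau)$ has an irreducible quotient of the form
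\begin{equation}\label{obstruction eq}
\alpha\boxtimes\nu_i^{\,s+\frac{i-1}{2}}.
\end{equation}

Let $\tau=\delta$. For $0<i<t$, a quotient~\eqref{obstruction eq} contradicts~\eqref{casselman eq}, since $e(\delta)\leq s$. For $i=t$, it forces $t=1$ and $\delta\simeq\chi$, which is excluded. So only $i=0$ contributes, and (1) follows.

Let $\tau=\chi^{\times N}$. By the geometric lemma, the second factor of every irreducible subquotient of $r_{N-i,i}(\tau)$, $i\geq1$, has exponent $s$. Thus $R_i(\tau)=0$ for $i\geq2$. The term $i=0$ of~\eqref{piece eq} vanishes by hypothesis. So only $i=1$ contributes, and $R_1(\tau)\simeq\chi^{\times(N-1)}$ by Lemma~\ref{jordan lem}. This proves (2).
\end{proof}

\subsection{Factors of large exponent}
\begin{lemma}\label{large lem}
Let $V=S(\fkm)$.
\begin{enumerate}
\item If $l\geq0$ and $e(\delta)\geq s$ for all $\delta\in\fkm$, then $V\times\one_l\onto T_l(V)$.
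\item If $l<0$ and $e(\delta)>s$ for all $\delta\in\fkm$, then $T_l(V)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be a representation of $G_n$ and put $m=n+l$; we may assume $m\geq0$. We use Corollary~\ref{rank cor}. Suppose that $(W_j\otimes V)_{G_n}\neq0$ for some $j<n$. By~\eqref{frobenius eq}, $r_{n-j,j}(V)$ has a non-zero quotient on which $G_{n-j}$ acts by $\nu^{(j-m)/2}$. Applying $r_{1,n-j-1}$ to this character, we see that $r_{1,n-1}(V)$ has an irreducible subquotient with first factor $\nu_1^c$, where
\[
c=\frac{j-m}{2}-\frac{n-j-1}{2}=s-(m-j).
\]
By the geometric lemma, $\nu_1^c$ is also the first factor of an irreducible subquotient of $r_{1,t-1}(\delta)$ for some $\delta\in\fkm$, a representation of $G_t$. Then
\[
e(\delta)\leq c=s-(m-j),
\]
trivially if $t=1$ and by~\eqref{casselman eq} if $t>1$. This is impossible in (1), where $j<n\leq m$, and in (2), where $j\leq m$.

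So only $W_n$ can contribute. In (2) there is no such piece. In (1), \eqref{regular eq} gives $(W_n\otimes V)_{G_n}\simeq V\times\one_l$.
\end{proof}

\subsection{Proof of Theorem~\ref{cover thm}}
If $\pi^\vee=LQ(\fkm)$, then $\Theta_{n,m}(\pi)$ is a quotient of $T_{m-n}(S(\fkm))$ by right exactness. It is therefore enough to prove the following.

\begin{proposition}\label{standard prop}
Let $\fkm$ be any multiset.
\begin{enumerate}
\item If $l\geq0$, then $S(\fkm_{\geq s})\times\one_l\times S(\fkm_{<s})\onto T_l(S(\fkm))$.
\item If $l=-k\leq0$ and $T_l(S(\fkm))\neq0$, then $\fke_k\subset\fkm$ and $S(\fkm-\fke_k)\onto T_l(S(\fkm))$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Part (1).} We have $S(\fkm)\simeq S(\fkm_{\geq s})\times S(\fkm_{<s})$. Remove the factors of $S(\fkm_{<s})$ one at a time, from the right, by Lemma~\ref{small lem}(1). Then apply Lemma~\ref{large lem}(1) to $S(\fkm_{\geq s})$.

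\textbf{Part (2).} We use induction on $k$. The case $k=0$ is part~(1). Let $k\geq1$, so that $s=\frac{1-k}{2}$ and
\begin{equation}\label{string eq}
\fke_k=\nu^{1/2}\fke_{k-1}+\{\chi\}.
\end{equation}
Let $\fkm_+$ consist of the members of $\fkm$ of exponent $>s$, let $N$ be the multiplicity of $\chi$ in $\fkm$, and let $\fkm_-$ consist of the remaining members. By (L1),
\[
S(\fkm)\simeq S(\fkm_+)\times\chi^{\times N}\times S(\fkm_-).
\]
Lemma~\ref{small lem}(1) applies to every member of $\fkm_-$, so
\[
T_l\bigl(S(\fkm_+)\times\chi^{\times N}\bigr)\times S(\fkm_-)\onto T_l(S(\fkm))\neq0.
\]
By Lemma~\ref{large lem}(2), $T_l(S(\fkm_+))=0$. Hence $N\geq1$, and Lemma~\ref{small lem}(2) gives
\[
\bigl(\nu^{1/2}\,T_{l+1}(S(\nu^{-1/2}\fkm_+))\bigr)\times\chi^{\times(N-1)}\times S(\fkm_-)\onto T_l(S(\fkm)).
\]
In particular, the first factor is non-zero. By the induction hypothesis, $\nu^{1/2}\fke_{k-1}\subset\fkm_+$, and $T_l(S(\fkm))$ is a quotient of
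\[
S(\fkm_+-\nu^{1/2}\fke_{k-1})\times\chi^{\times(N-1)}\times S(\fkm_-).
\]
The exponents in this product are non-increasing. By~\eqref{string eq}, we have $\fke_k\subset\fkm$ and the product is $S(\fkm-\fke_k)$.
\end{proof}

\section{Proof of the multiplicity one theorem}
\begin{proof}[Proof of Theorem~\ref{main thm}]
Write $\pi^\vee=LQ(\fkm)$ and assume $\Theta_{n,m}(\pi)\neq0$. By Theorem~\ref{cover thm}, $\Theta_{n,m}(\pi)$ has finite length.

\textbf{Case 1: $m\leq n$.} By Theorem~\ref{cover thm}(2), $\Theta_{n,m}(\pi)$ is a non-zero quotient of $S(\fkm-\fke_{n-m})$. By (L2), its only irreducible quotient is $LQ(\fkm-\fke_{n-m})$, and this occurs in it with multiplicity one.

\textbf{Case 2: $m>n$.} Put $l=m-n$, and let $\sigma=LQ(\fkn)$ be any irreducible quotient of $\Theta_{n,m}(\pi)$. Then $\pi\boxtimes\sigma$ is a quotient of $\omega_{n,m}$, so $\pi$ is a quotient of $\Theta_{m,n}(\sigma)$ by~\eqref{fourier eq}. Case~1 and (L3) give $\fkm^\vee=\fkn^\vee-\fke_l$. Since $\fke_l^\vee=\fke_l$, this means $\fkn=\fkm+\fke_l$. Now $\one_l$ is a quotient of $S(\fke_l)$, so Theorem~\ref{cover thm}(1), (L1) and (L2) yield
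\[
1\leq[\Theta_{n,m}(\pi):\sigma]\leq[S(\fkm_{\geq s})\times S(\fke_l)\times S(\fkm_{<s}):\sigma]=[S(\fkn):LQ(\fkn)]=1.\qedhere
\]
\end{proof}

\begin{remark}
In both cases we showed that all irreducible quotients of $\Theta_{n,m}(\pi)$ are isomorphic to one explicit representation, which occurs once. This reproves Theorem~\ref{howe thm} and M\'inguez's formula for the Langlands data of a non-zero $\theta_{n,m}(\pi)$. His non-vanishing theorem for $m\geq n$ is neither used nor reproved here.
\end{remark}

\end{document}
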